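\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0pt, topsep=2pt}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceiling}[1]{\lceil#1\rceil}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ER}{\mathrm{ER}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\title{A note on canonical Ramsey numbers with a forbidden lexicographic triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The canonical Ramsey number $\ER(a,b,c)$ is the least $n$ such that every edge-coloring of $K_n$, with any number of colors, contains a monochromatic $K_a$, a lexicographic $K_b$, or a rainbow $K_c$.

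For $b=3$, Araujo and Peng \cite{AP} proved that $\ER(a,3,c)=O(ac^3/\log c)$. Gvozdi\'c, Hunter, Milojevi\'c, and Sudakov \cite{GHMS} proved that $\ER(a,3,c)\leq (a-1)(c-2)+O(c^6)$ and that $\ER(a,3,c)=\Omega(ac^2)$ for $a\leq c^2$. These bounds can be almost a factor of $c^2$ apart. We determine the order of magnitude for all $a,c\geq 3$:
\[
\ER(a,3,c)=\Theta\left(ac+\min\left\{a,\frac{c^3}{\log c}\right\}\frac{c^3}{\log c}\right).
\]
The lower bound comes from a new random coloring of the lines of an affine plane.

We also prove that $\ER(a,3,c)=(a-1)(c-2)+1$ when $a\geq Cc^5/\log^2c$ for an absolute constant $C$, and that this threshold has the right order.
\end{abstract}

\section{Introduction}

An edge-colored clique is \emph{rainbow} if no two of its edges have the same color. It is \emph{lexicographic} if its vertices can be ordered so that two edges have the same color exactly when they have the same first endpoint. The \emph{canonical Ramsey number} $\ER(a,b,c)$ is the least $n$ such that every edge-coloring of $K_n$ contains a monochromatic $K_a$, a lexicographic $K_b$, or a rainbow $K_c$. It is finite by a theorem of Erd\H{o}s and Rado \cite{ER}. Lefmann and R\"odl \cite{LR} studied the diagonal case, and the off-diagonal case has been studied in \cite{AJ,AP,GHMS}.

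This note is about $b=3$, the smallest non-trivial value. A triangle is lexicographic precisely when it uses two colors, so the colorings in question are those in which every color class is a disjoint union of cliques. Throughout, we write
\[
g(c)=\frac{c^3}{\log c}.
\]

When $a=3$ these are the proper colorings, and the problem is classical. Babai \cite{Ba} proved that $\ER(3,3,c)=\Omega(g(c))$, and Alon, Lefmann, and R\"odl \cite{ALR} proved the matching upper bound. For general $a$, Araujo and Peng \cite{AP} showed that
\begin{equation}\label{eq:AP}
\ER(a,3,c)=O(a\,g(c)).
\end{equation}

Regarding lower bounds, a simple construction (Observation \ref{obs:simple}) gives
\begin{equation}\label{eq:simple}
\ER(a,3,c)\geq (a-1)(c-2)+1.
\end{equation}
Recently Gvozdi\'c, Hunter, Milojevi\'c, and Sudakov \cite{GHMS} proved that $\ER(a,3,c)\leq (a-1)(c-2)+O(c^6)$, so \eqref{eq:simple} has the right order when $a=\Omega(c^5)$. They were not able to match \eqref{eq:AP} for smaller $a$, but they proved that $\ER(a,3,c)=\Omega(ac^2)$ for $a\leq c^2$. At $a=c^3$, for example, these results place $\ER(a,3,c)$ between $\Omega(c^4)$ and $O(c^6)$.

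So two things are left to decide: the order of $\ER(a,3,c)$ for $a=O(c^5)$, and the point from which \eqref{eq:simple} is an equality. We settle the first, and we settle the second up to a constant factor.

\begin{theorem}\label{thm:main}
For all integers $a,c\geq 3$,
\[
\ER(a,3,c)=\Theta\big(ac+\min\{a,g(c)\}\,g(c)\big)=
\begin{cases}
\Theta(ac^3/\log c) & \text{if } a\leq c^3/\log c,\\
\Theta(c^6/\log^2c) & \text{if } c^3/\log c\leq a\leq c^5/\log^2c,\\
\Theta(ac) & \text{if } a\geq c^5/\log^2c.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:exact}
There are absolute constants $C,\delta,c_0>0$ such that the following hold for all integers $a,c\geq 3$.
\begin{enumerate}
\item If $a\geq Cc^5/\log^2c$, then $\ER(a,3,c)=(a-1)(c-2)+1$.
\item If $a\leq \delta c^5/\log^2c$ and $c\geq c_0$, then $\ER(a,3,c)>(a-1)(c-2)+1$.
\end{enumerate}
\end{theorem}

Both theorems are deduced from the next two bounds, the first of which is our main contribution.

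\begin{theorem}\label{thm:lower}
There is an absolute constant $\eta>0$ such that for all integers $a,c\geq 3$, $\ER(a,3,c)\geq \eta\min\{a,g(c)\}\,g(c)$.
\end{theorem}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C_1$ such that for all integers $a,c\geq 3$, $\ER(a,3,c)\leq (a-1)(c-2)+1+C_1g(c)^2$.
\end{theorem}

The lower bound in \cite{GHMS} colors each pair of points in a subset of $\FF_p^2$ by the direction of the line through it. On the whole plane this coloring has rainbow cliques of order $\Omega(\sqrt p)$, namely the points $(x,x^2)$ with $x$ in a Sidon set. Our starting point is that lines of the same color need not be parallel: they may all pass through one point, provided that this point is deleted. We choose about $p/10$ random points, color each line by the first of them that it contains, and delete them. This destroys every rainbow clique of order more than $O((p\log p)^{1/3})$. To prove this we need the secants of a set in general position to have many distinct crossing points, which follows from the recent Szemer\'edi--Trotter theorem over prime fields.

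The numerical constants below are chosen for ease of checking and are far from best possible.

\section{Notation and preliminary material}

\subsection{Notation}

All colorings are edge-colorings of complete graphs. A set of vertices is called monochromatic or rainbow if the clique on it is. A coloring is \emph{$m$-good} if each color appears on at most $m$ edges at each vertex.

We call a coloring $\chi$ \emph{linear} if it has no lexicographic triangle; that is, if for all distinct $x,y,z$,
\[
\chi(xy)=\chi(xz)\quad\text{implies}\quad \chi(yz)=\chi(xy).
\]
A \emph{block} of $\chi$ is the vertex set of a connected component, with at least one edge, of a color class.

Points and lines are always those of the affine plane $\FF_p^2$ with $p$ prime. An \emph{arc} is a set of points with no three on a line, and a \emph{secant} of an arc is a line through two of its points. An arc of size $c$ has exactly $\binom c2$ secants.

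Logarithms are natural, and all implied constants are absolute. For $c\geq 3$ we have $c^2\leq g(c)\leq c^3$ and $g(2c)\leq 8g(c)$.

\subsection{Preliminary material}

We first record the basic structure of linear colorings.

\begin{observation}\label{obs:blocks}
In a linear coloring $\chi$, the following hold.
\begin{enumerate}
\item Every block is monochromatic, and every monochromatic set of at least two vertices lies in a block.
\item Distinct blocks have at most one vertex in common.
\item If $B$ is a block and $v\notin B$, then the edges from $v$ to $B$ have distinct colors, none of which is the color of $B$.
\item If every block has at most $m+1$ vertices, then $\chi$ is $m$-good.
\end{enumerate}
\end{observation}

\begin{proof}
Linearity says that every component of a color class is a clique, which gives (i) and (iv). Two blocks with two common vertices have the same color and so are the same component, which gives (ii). For (iii), an edge from $v$ to $B$ in the color of $B$ would put $v$ in $B$. If two edges $vx,vy$ with $x,y\in B$ had the same color, it would be $\chi(xy)$, which is the color of $B$.
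\end{proof}

The bound \eqref{eq:simple} is known (see \cite{GHMS}); we include the construction for completeness.

\begin{observation}\label{obs:simple}
For all $a,c\geq 3$, $\ER(a,3,c)\geq (a-1)(c-2)+1$.
\end{observation}

\begin{proof}
Take $c-2$ disjoint sets of $a-1$ vertices. Color all edges inside the sets red, and give every other edge a color of its own. This coloring is linear and has no monochromatic $K_a$. A rainbow set spans at most one red edge, so it has at most $c-1$ vertices.
\end{proof}

Our proofs rely on two results from the literature. The first is due to Alon, Jiang, Miller, and Pritikin \cite{AJMP}. Together with Observation \ref{obs:blocks}(iv), it implies \eqref{eq:AP}.

\begin{theorem}[Alon, Jiang, Miller, Pritikin]\label{thm:AJMP}
There is an absolute constant $C_0\geq 1$ such that for all integers $m\geq 1$ and $t\geq 3$, every $m$-good coloring of a complete graph on at least $C_0m\,g(t)$ vertices contains a rainbow $K_t$.
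\end{theorem}

The second is the Szemer\'edi--Trotter theorem over prime fields, in the form proved by Lewko \cite[Theorem 1]{Le}. A similar estimate was obtained independently by Miao and Xie \cite{MX}.

\begin{theorem}[Lewko]\label{thm:ST}
Let $p$ be a prime. The number of incidences between $m$ points and $n$ lines in $\FF_p^2$ is at most $3(mn)^{2/3}+m+n+mn/p$.
\end{theorem}

We use Theorem \ref{thm:ST} only through the next lemma. It is a version of a theorem of Beck \cite{Be}, and its proof is the standard dyadic argument.

\begin{lemma}\label{lem:beck}
Let $c\geq 20$, let $p\geq c^2$ be a prime, and let $X\subseteq \FF_p^2$ be an arc of size $c$. If $\cL$ is a set of at least $\frac12\binom c2$ secants of $X$, then at least $2^{-38}c^4$ points lie on two or more lines of $\cL$.
\end{lemma}

\begin{proof}
Let $n=|\cL|$, so that $c^2/5\leq n\leq p$. Let $m_k$ be the number of points which lie on at least $k$ lines of $\cL$. We claim that
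\begin{equation}\label{eq:rich}
m_k\leq \frac{1728\,n^2}{k^3}\qquad\text{for all }k\geq 4.
\end{equation}
The secants through a point $q$ contain distinct points of $X\setminus\{q\}$, so $m_k=0$ for $k>c$. Suppose that $4\leq k\leq c$. Since $n\leq p$, Theorem \ref{thm:ST} gives $km_k\leq 3(m_kn)^{2/3}+2m_k+n$, and hence
\[
\frac{km_k}{2}\leq 3(m_kn)^{2/3}+n.
\]
Thus $km_k\leq 12(m_kn)^{2/3}$ or $km_k\leq 4n$. The first inequality is equivalent to \eqref{eq:rich}. The second gives $m_k\leq 20n^2/k^3$, because $k^2\leq c^2\leq 5n$. This proves the claim.

Now we count pairs of lines of $\cL$. There are $\binom n2\geq 7n^2/16$ pairs in all. Parallel secants contain disjoint pairs of points of $X$, so each direction has at most $c/2$ secants. Hence at most $nc/4\leq n^2/16$ pairs are parallel. By \eqref{eq:rich}, the number of pairs which meet at a point on at least $2^{16}$ lines of $\cL$ is at most
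\[
\sum_{j\geq 16}m_{2^j}\binom{2^{j+1}}{2}\leq \sum_{j\geq 16}\frac{3456\,n^2}{2^j}<\frac{n^2}{8}.
\]
So at least $n^2/4$ pairs meet at a point on fewer than $2^{16}$ lines of $\cL$. Each such point accounts for fewer than $2^{31}$ pairs. Therefore there are at least $2^{-33}n^2\geq 2^{-38}c^4$ such points.
\end{proof}

\section{A lower bound from affine planes}

Here we prove Theorem \ref{thm:lower}. We first color almost the whole plane, and then pass to a subset which meets every line in fewer than $a$ points.

\subsection{Coloring the plane}

Set $\varepsilon=2^{-46}$. In the next proof each line is labeled by the first term of a random sequence that it contains, a rule familiar from min-wise hashing \cite{Br}.

\begin{proposition}\label{prop:plane}
Let $c\geq 3$ and let $p$ be a prime with $c^2\leq p\leq \varepsilon g(c)$. There is a set $H\subseteq \FF_p^2$ with $|H|\leq p/10$ and a linear coloring of the complete graph on $\FF_p^2\setminus H$ in which every monochromatic set lies on a line and there is no rainbow $K_c$.
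\end{proposition}

\begin{proof}
The hypothesis implies that $c\geq 2^{46}\log c$, so $c$ and $p$ are large. Let $m=\floor{p/10}\geq p/20$. Choose $h_1,\dots,h_m\in\FF_p^2$ independently and uniformly at random, and let $H=\{h_1,\dots,h_m\}$. A line which meets $H$ gets the color $i$, where $i$ is the least index such that $h_i$ is on the line. Every other line gets a new color of its own. For distinct $x,y\in \FF_p^2\setminus H$, let $\chi(xy)$ be the color of the line through $x$ and $y$.

Two distinct lines of the same color $i$ meet only at $h_i$, which is not a vertex. So if $\chi(xy)=\chi(xz)$, then $x,y,z$ are on one line, and $\chi(yz)$ is this same color. Hence $\chi$ is linear and every monochromatic set lies on a line, whatever the choice of $h_1,\dots,h_m$.

Three collinear vertices form a monochromatic triangle. So a rainbow set is an arc whose secants have distinct colors, and it remains to show that with positive probability there is no such arc of size $c$.

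Fix an arc $X\subseteq\FF_p^2$ of size $c$, and set $r=\ceiling{\frac12\binom c2}\geq c^2/5$. For $0\leq i\leq m$, let $\cL_i$ be the set of secants of $X$ which contain none of $h_1,\dots,h_i$. We bound the probability that the secants of $X$ have distinct colors by splitting this event according to the size of $\cL_m$.

\medskip\noindent
\textbf{Case 1} ($|\cL_m|<\frac12\binom c2$). At least $r$ secants have colors in $\{1,\dots,m\}$. If these colors are distinct, then there are at least $r$ indices $i$ for which $h_i$ lies on a secant of $X$. The secants cover at most $p\binom c2\leq 2rp$ points, so each $h_i$ lies on a secant with probability at most $2r/p$. This case therefore has probability at most
\[
\binom mr\left(\frac{2r}{p}\right)^r\leq \left(\frac{2em}{p}\right)^r\leq \left(\frac e5\right)^r\leq e^{-c^2/10}\leq c^{-7c}.
\]

\medskip\noindent
\textbf{Case 2} ($|\cL_m|\geq \frac12\binom c2$). For $1\leq i\leq m$, let $E_i$ be the event that $|\cL_{i-1}|\geq \frac12\binom c2$ and $h_i$ lies on at most one line of $\cL_{i-1}$. All lines of $\cL_{i-1}$ through $h_i$ get the color $i$. So if we are in this case and the secants have distinct colors, then all of $E_1,\dots,E_m$ occur.

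The points $h_1,\dots,h_{i-1}$ determine $\cL_{i-1}$ and the events $E_1,\dots,E_{i-1}$. By Lemma \ref{lem:beck}, the conditional probability of $E_i$ given these points is at most $1-2^{-38}c^4/p^2$. Using $m\geq p/20$ and $p\leq 2^{-46}c^3/\log c$, we see that this case has probability at most
\[
\exp\left(-\frac{2^{-38}c^4m}{p^2}\right)\leq \exp\left(-\frac{2^{-38}c^4}{20p}\right)\leq \exp\left(-\frac{2^8}{20}\,c\log c\right)\leq c^{-7c}.
\]

\medskip
Since $p\leq c^3$, there are at most $p^{2c}\leq c^{6c}$ arcs of size $c$. So the probability that one of them has secants of distinct colors is at most $c^{6c}\cdot 2c^{-7c}<1$.
\end{proof}

\subsection{Shortening the lines}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $c_1$ be such that $\varepsilon g(c)\geq 2c^2$ for all $c\geq c_1$. If $c<c_1$, then $\ER(a,3,c)\geq a\geq c_1^{-3}a\,g(c)$, which suffices. So suppose that $c\geq c_1$. By Bertrand's postulate there is a prime $p$ with
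\[
c^2\leq \varepsilon g(c)/2<p\leq \varepsilon g(c).
\]
Let $H$ and $\chi$ be given by Proposition \ref{prop:plane}.

Set $t=\min\{\floor{\frac{a-1}{2}},p\}$, so that $t\geq 1$ and $t\geq \frac14\min\{a,p\}$. Let
\[
P=\{(x,x^2+j): x\in\FF_p,\ j=0,1,\dots,t-1\}.
\]
This is a union of $t$ disjoint parabolas. Hence $|P|=tp$, and every line contains at most $2t\leq a-1$ points of $P$. The restriction of $\chi$ to $P\setminus H$ is therefore a linear coloring with no monochromatic $K_a$ and no rainbow $K_c$. It follows that
\[
\ER(a,3,c)>tp-\frac{p}{10}\geq \frac15\min\{a,p\}\,p\geq \frac{\varepsilon^2}{20}\min\{a,g(c)\}\,g(c).\qedhere
\]
\end{proof}

\section{An upper bound}

Here we prove Theorem \ref{thm:upper}. Given $c$, call a block \emph{large} if it has at least $c^3$ vertices. We treat the large blocks and the rest of the coloring separately.

\subsection{Large blocks}

Large blocks can be handled greedily. A greedy argument also underlies the upper bound in \cite{GHMS}.

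\begin{lemma}\label{lem:greedy}
Let $c\geq 3$ and $k\geq 0$, and let $B_1,\dots,B_k$ be distinct large blocks of a linear coloring $\chi$. If $X$ is a rainbow set which is disjoint from these blocks and $|X|+k\leq c$, then there is a rainbow set of size $|X|+k$.
\end{lemma}

\begin{proof}
For $i=1,\dots,k$ in turn, we add a vertex of $B_i$ which lies in no $B_j$ with $j\neq i$. Let $X'$ be the rainbow set at the start of step $i$. Then $|X'|<c$ and $X'\cap B_i=\emptyset$.

By Observation \ref{obs:blocks}(ii), fewer than $c$ vertices of $B_i$ lie in another $B_j$. By Observation \ref{obs:blocks}(iii), for each $x\in X'$ and each color used inside $X'$, at most one $y\in B_i$ is joined to $x$ in that color. Altogether this excludes fewer than $c+c^3/2\leq |B_i|$ vertices. Let $y\in B_i$ be a vertex which is not excluded.

No edge from $y$ to $X'$ has a color used inside $X'$. If two such edges $yx$ and $yx'$ had the same color, then $xx'$ would have it too, which is impossible. So $X'\cup\{y\}$ is rainbow.
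\end{proof}

\begin{proposition}\label{prop:large}
Let $c\geq 3$ and let $\chi$ be a linear coloring with no rainbow $K_c$. Let $k$ be the number of large blocks, and let $R$ be the set of vertices in no large block. Then
\begin{enumerate}
\item $k\leq c-2$,
\item if $k=c-2$, then $R=\emptyset$, and
\item $R$ contains no rainbow $K_{c-k}$ and no monochromatic $K_{c^3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $B_1,\dots,B_{c-1}$ are distinct large blocks. By Observation \ref{obs:blocks}(ii), there are two vertices $u,v\in B_1$ which lie in none of the others. Lemma \ref{lem:greedy}, applied to $\{u,v\}$ and $B_2,\dots,B_{c-1}$, gives a rainbow $K_c$. This contradiction proves (i).

Next suppose that the large blocks are $B_1,\dots,B_{c-2}$ and that $w\in R$. Choose $u,v\in B_1$ as before. The set $\{u,v,w\}$ is rainbow by Observation \ref{obs:blocks}(iii). Applying Lemma \ref{lem:greedy} to it and $B_2,\dots,B_{c-2}$ again gives a rainbow $K_c$. This proves (ii).

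The first part of (iii) is immediate from Lemma \ref{lem:greedy}. The second holds because a monochromatic $K_{c^3}$ lies in a large block.
\end{proof}

\subsection{No large blocks}

If there are no large blocks, then Theorem \ref{thm:AJMP} bounds the number of vertices by $O(c^3g(c))$, which is too weak by a factor of $\log c$. We gain this factor by showing that few blocks can be much larger than $g(c)$.

\begin{proposition}\label{prop:small}
Let $c\geq 3$ and $C_1=27C_0^2$. A linear coloring with no rainbow $K_c$ and no monochromatic $K_{c^3}$ has at most $C_1g(c)^2$ vertices.
\end{proposition}

\begin{proof}
Let $\chi$ be such a coloring. Set
\[
s=\ceiling{C_0g(2c)}\leq 9C_0g(c)\qquad\text{and}\qquad k=\ceiling{s/c}\leq s.
\]
We claim that fewer than $k$ blocks have at least $2s$ vertices.

Suppose that $B_1,\dots,B_k$ are distinct blocks of this size. By Observation \ref{obs:blocks}(ii), each $B_i$ contains a set $P_i$ of $s$ vertices which lie in no $B_j$ with $j\neq i$. We define a coloring $\chi'$ on $P_1\cup\dots\cup P_k$. Edges between different parts keep their color under $\chi$. For the edges inside the parts we use $c$ new colors $\gamma_0,\dots,\gamma_{c-1}$, the same ones for every part. Identify each $P_i$ with $\{0,\dots,s-1\}$, and give the edge $xy$ inside $P_i$ the color $\gamma_j$, where
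\[
j=\left\lfloor\frac{(x+y)\bmod s}{k}\right\rfloor.
\]
We have $j\leq c-1$ because $s\leq kc$.

Each new color appears at most $k$ times at each vertex. By Observation \ref{obs:blocks}(iii), a vertex of $P_i$ sends at most one edge of a given old color to each $P_j$ with $j\neq i$. So $\chi'$ is $k$-good. It has $ks\geq C_0k\,g(2c)$ vertices, so by Theorem \ref{thm:AJMP} it has a rainbow set of size $2c$. This set spans at most $c$ edges with new colors. Deleting one endpoint of each leaves at least $c$ vertices, and they form a rainbow set under $\chi$. This contradiction proves the claim.

Every block has fewer than $c^3$ vertices. So the blocks with at least $2s$ vertices cover at most $(k-1)c^3\leq sc^2\leq s\,g(c)$ vertices. On the remaining vertices $\chi$ is $2s$-good, so by Theorem \ref{thm:AJMP} there are fewer than $2C_0s\,g(c)$ of them. The total is at most $3C_0s\,g(c)\leq 27C_0^2g(c)^2$.
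\end{proof}

\subsection{Combining the two parts}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Consider a linear coloring of $K_n$ with no monochromatic $K_a$ and no rainbow $K_c$, and define $k$ and $R$ as in Proposition \ref{prop:large}. Every block has at most $a-1$ vertices, so
\begin{equation}\label{eq:count}
n\leq k(a-1)+|R|.
\end{equation}
Proposition \ref{prop:large} gives $k\leq c-2$ and shows that Proposition \ref{prop:small} applies to the coloring on $R$. Hence $n\leq (a-1)(c-2)+C_1g(c)^2$.
\end{proof}

\section{The order of magnitude and the exact value}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound follows from Theorem \ref{thm:lower} and Observation \ref{obs:simple}, since $(a-1)(c-2)\geq \frac29ac$. The upper bound follows from \eqref{eq:AP} when $a\leq g(c)$ and from Theorem \ref{thm:upper} when $a\geq g(c)$. The three cases in the statement come from comparing the two terms, using $g(c)\geq c$ and $g(c)^2/c=c^5/\log^2c$.
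\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
(i) Let $C=3C_1+1$ and suppose that $a\geq Cc^5/\log^2c$. Consider a linear coloring of $K_n$ with no monochromatic $K_a$ and no rainbow $K_c$. By Observation \ref{obs:simple}, it is enough to show that $n\leq (a-1)(c-2)$. Define $k$ and $R$ as in Proposition \ref{prop:large}, and set $j=c-k\geq 2$. By \eqref{eq:count}, it is enough to show that
\[
|R|\leq (j-2)(a-1).
\]

If $j=2$, this is Proposition \ref{prop:large}(ii). So suppose that $j\geq 3$. By Proposition \ref{prop:large}(iii) we have $|R|<\ER(c^3,3,j)$. Theorem \ref{thm:upper} and the inequality $j\leq 3(j-2)$ now give
\[
|R|\leq (c^3-1)(j-2)+C_1g(j)^2\leq (j-2)\left(c^3-1+\frac{3C_1j^5}{\log^2j}\right).
\]
The function $x^5/\log^2x$ is increasing for $x\geq 3$, and $c^3\leq c^5/\log^2c$. So the last factor is at most $Cc^5/\log^2c-1\leq a-1$, as required.

(ii) Let $\delta=\eta/2$, and choose $c_0$ so that $\eta g(c)>c$ for all $c\geq c_0$. If $c\geq c_0$ and $a\leq \delta c^5/\log^2c$, then both $\eta a\,g(c)$ and $\eta g(c)^2$ are greater than $ac$. By Theorem \ref{thm:lower}, $\ER(a,3,c)>ac\geq (a-1)(c-2)+1$.
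\end{proof}

\section{Conclusion and open problems}

Theorem \ref{thm:main} shows that the bound \eqref{eq:AP} has the right order exactly when $a=O(c^3/\log c)$. From there until $a$ has order $c^5/\log^2c$, allowing larger monochromatic cliques changes $\ER(a,3,c)$ by only a constant factor.

The coloring in Proposition \ref{prop:plane} takes its lines from an affine plane, but not its parallel classes. By Theorem \ref{thm:AJMP}, every affine plane of order $q$, colored by its parallel classes, has a rainbow set of size $\Omega((q\log q)^{1/3})$. In $\FF_p^2$ there are much larger ones, as we saw in the introduction. We do not know what happens in other planes.

The next case, $b=4$, is open already for $a=4$. Araujo and Peng \cite{AP} proved that $\ER(4,4,c)=O(c^7/\log^2c)$, while the product construction in \cite{GHMS} gives $\ER(4,4,c)>(\ER(4,3,c)-1)^2=\Omega(c^6/\log^2c)$.

\begin{problem}~
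\begin{enumerate}
\item Are there affine planes of arbitrarily large order $q$ in which every set of points determining pairwise distinct directions has size at most $q^{1/3+o(1)}$?
\item What is the order of magnitude of $\ER(4,4,c)$?
\end{enumerate}
\end{problem}

\end{document}
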